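\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\def\bra{\langle}
\def\ket{\rangle}
\def\ph{\varphi}
\def\hh{\mathfrak h}
\def\sa{\mathfrak a}
\def\Np{\mathcal N_+}
\def\Nh{\mathcal N_>}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{The Core of a Quantized Vortex in the Exact Ground State\\ of a Dilute Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The core of a quantized vortex is determined for the exact ground state of $N$ bosons in a rotating three-dimensional harmonic trap. The limit $N\to\infty$ is taken in the Gross-Pitaevskii scaling, with a mean-field minimizer that is unique and nondegenerate. No ansatz for the wave function is made. The density on the vortex line is proved to converge to the Bogoliubov depletion density, which is strictly positive there. For a centered vortex, the density near the axis is proportional to $r^2+r_c^2$ and the velocity is $(\hbar/m)\,r/(r^2+r_c^2)$. The radius $r_c$ is a constant multiple of $a_\perp/\sqrt N$, where $a_\perp$ is the oscillator length, and the constant is at least one. The hypothesis on the minimizer is verified for a weakly coupled single vortex.
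\end{abstract}

\section{INTRODUCTION}

Vortices in trapped atomic gases have been made by phase imprinting \cite{Matthews} and by stirring \cite{Madison}, and they are detected through the depleted density of their cores. This paper concerns the second situation, in which the vortex belongs to the ground state in a rotating frame.

The Gross-Pitaevskii (GP) equation \cite{Gross,Pitaevskii} predicts zero density and singular vorticity on the vortex line. It has been derived from the many-body problem with rotation \cite{LS,NRS}. Without rotation, the optimal rate of condensation and the Bogoliubov corrections are also known \cite{BBCS,NNRT,NT,BSS}. These theorems control energies and norms of states or density matrices. They do not give the density on a line where the condensate vanishes, and where the density is $N$ times smaller than in the bulk.

Gross \cite{Gross} and Fetter \cite{Fetter} argued, within the Bogoliubov approximation, that zero-point motion fills the core. Tang \cite{Tang} obtained a finite axial density and a distributed vorticity from a two-dimensional trial function, a Gaussian superposition of displaced vortices. Its width was set equal to the healing length for the comparison with experiment. Dziarmaga and Meisner \cite{DM} evaluated the Bogoliubov sum for the core density numerically in two dimensions. They found that phonons dominate it at strong coupling, and they identified the contribution of the center-of-mass mode. Filled cores also occur in the solvable lowest Landau level model \cite{CKMR} and in fixed-phase simulations of helium \cite{GRR}. Each of these results rests on a trial function, a truncation or a numerical approximation.

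Here I derive the core from the three-dimensional Schr\"odinger equation with a short-range interaction. Let $\ph$ be the GP minimizer, assumed unique and nondegenerate, and let $\ph(x_0)=0$. The exact ground state density is shown to obey
\[
\rho\bigl(x_0+X/\sqrt N\bigr)\longrightarrow\rho_c+|X\cdot\nabla\ph(x_0)|^2 .
\]
The constant $\rho_c$ is given by the Bogoliubov modes and has an explicit positive lower bound at every simple zero. The current is obtained to the same accuracy. To my knowledge this is the first derivation of the core profile from this Hamiltonian. The main new step is a pointwise estimate on the non-condensed part of the field, uniform in $N$.

\section{EQUATION-OF-MOTION METHOD}

In units $\hbar=2m=1$, the Hamiltonian in the rotating frame is
\[
H=\sum_i h_i+\sum_{i<j}w(x_i-x_j),\qquad h=-\Delta+\sum_{l=1}^3\nu_l^2x_l^2-2\Omega L_z ,
\]
with all $\nu_l>0$ and $0\le\Omega<\min(\nu_1,\nu_2)$. The interaction is $w(x)=N^2V(Nx)$, where $V\ge0$ is bounded, radial and compactly supported, with scattering length $\sa>0$. Put $g=8\pi\sa$. Let $\ph$ minimize $\bra u,hu\ket+\frac g2\int|u|^4$ over $\|u\|=1$, with minimum $e$ and chemical potential $\mu$. Then
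\[
\hh\ph=0,\qquad \hh=h+g|\ph|^2-\mu,\qquad e=\mu-\tfrac g2\textstyle\int|\ph|^4 .
\]
The function $\ph$ and all eigenfunctions of $\hh$ are Schwartz functions. Let $Q=1-|\ph\ket\bra\ph|$ and $A=Q(\hh+g|\ph|^2)Q$.

\medskip\noindent\textbf{Assumption (A).} \emph{The minimizer is unique up to a phase, and there is $c_0>0$ such that}
\[
\mathcal Q(u):=\bra u,Au\ket+g\re\textstyle\int\bar\ph^2u^2\ge c_0\|u\|^2\qquad\text{\emph{for all }}u\perp\ph .
\]

I use second quantization with $w$ held fixed, with field $\psi(x)$ and particle number $\mathcal N$. Define
\begin{gather*}
a(u)=\textstyle\int\bar u\psi,\qquad a_0=a(\ph),\qquad q(x)=\psi(x)-\ph(x)a_0,\qquad \Np=\int q^\dagger q,\\
z(u)=a_0^\dagger a(u)/\sqrt N\qquad(u\perp\ph).
\end{gather*}
The operators $z(u)$ are those of number-conserving Bogoliubov theory \cite{CD}. Throughout, $N$ is large and $\lesssim$ hides a constant independent of $N$. The weight $\mathsf m(x)=(1+|x|)^{-4}$ is used to record decay.

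One many-body result is taken from the literature \cite[Theorem 1.1]{NRS}. The ground state energy per particle tends to $e$, and, when $\ph$ is unique, any states with $\bra H\ket/N\to e$ have $\bra\Np\ket/N\to0$. It follows that for each $\varepsilon>0$ there is $c_\varepsilon>0$ with
\begin{equation}\label{nrs}
H\ge N(e+c_\varepsilon)\quad\text{on vectors with }\Np\ge\varepsilon N .
\end{equation}
This also holds for $N-4\le\mathcal N\le N$. Indeed, a dilation by $\mathcal N/N$ restores the form $\mathcal N^2V(\mathcal Nx)$ of the interaction and changes $h$ by a relative amount $O(1/N)$.

Let $f$ solve $(-2\Delta+w)f=0$ with $f\to1$ at infinity, so that $\int wf=g/N$. For $N^{-1}\ll\ell\le1$ let $s_\ell=(1-f)\zeta(\cdot/\ell)$. Here $\zeta$ is a smooth radial cutoff that equals one for $|x|\le\frac12$ and zero for $|x|\ge1$. Then
\begin{equation}\label{scat}
(-2\Delta+w)s_\ell=w-U_\ell,\qquad |s_\ell|+|x||\nabla s_\ell|\lesssim\frac1{N|x|} ,
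\end{equation}
where $U_\ell$ is radial, supported in $|x|\le\ell$, and satisfies $|U_\ell|\lesssim N^{-1}\ell^{-3}$ and $\int U_\ell=g/N$.

\subsection*{Energy estimate}

The first lemma is preparatory. Its proof adapts to a rotating trap the completion of squares used in \cite{FS,Brooks,BBCO}.

\begin{lemma}\label{energy}
There is a constant $C_0$ such that $K=H-\mu(\mathcal N-N)-Ne+C_0$ satisfies $K\ge1$ and $\Np\lesssim K$ for $N-4\le\mathcal N\le N$. Its lowest $N$-particle eigenvalue $k_0$ is bounded in $N$. Write $\|\Phi\|_K=\|K^{1/2}\Phi\|$ and $d_0(x,y)=\psi(x)\psi(y)-f(x-y)\ph(x)\ph(y)a_0^2$. Then, in the same sectors and for all functions $\vartheta\ge0$,
\begin{align}
\iint w(x-y)\|d_0(x,y)\Phi\|^2&\lesssim\|\Phi\|_K^2,\label{d0}\\
\int\vartheta(y)\|\psi(y)\Phi\|^2&\lesssim N\|\vartheta\|_1\|\Phi\|^2+\|\vartheta\|_{3/2}\|\Phi\|_K^2 .\label{loc}
\end{align}
\end{lemma}

\begin{proof}
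\emph{An identity.} Take an eigenbasis of $\hh$ containing $e_0=\ph$, and a cutoff $\Lambda\ge1$. Greek indices label the low modes $e_\alpha$, with $\lambda_\alpha\le\Lambda$. The index $j$ labels the high modes. This splits the field as $\psi=\psi_<+\psi_>$, with $\psi_<=\ph a_0+q_<$. Let $P_<$ project on the low modes, let $\Nh$ count high particles, and let $\Pi_n$ project on pairs with exactly $n$ high particles. The symbols $\Gamma_1$ and $\Gamma_2$ denote the sums of an operator over particles and over pairs.

Put $s=s_1(x-y)$, $\hh_2=\hh_x+\hh_y$ and $T=\Pi_2s\Pi_0$. Let $e_{\alpha\beta}=\frac12(e_\alpha\otimes e_\beta+e_\beta\otimes e_\alpha)$, $T^{\alpha\beta}=Te_{\alpha\beta}$ and $t_j^{\alpha\beta}=\int\bar e_j(x)T^{\alpha\beta}(x,\cdot)\,dx$. Define
\begin{gather*}
\tau_j=\sum_{\alpha,\beta}a^\dagger(t_j^{\alpha\beta})a_\alpha a_\beta,\qquad c_j=a_j+\tau_j,\qquad \mathcal C=\sum_j\lambda_jc_j^\dagger c_j,\\
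d(x,y)=\psi(x)\psi(y)-f(x-y)\psi_<(x)\psi_<(y),\qquad \mathcal D=\tfrac12\iint w\,d^\dagger d .
\end{gather*}
Expanding the squares and normal ordering $\tau_j^\dagger\tau_j$ gives $K-C_0=\mathcal C+\mathcal D+\mathcal E$, where
\begin{align*}
\mathcal E={}&\Gamma_1(\hh P_<)-g\Gamma_1(|\ph|^2)+\tfrac{gN}2\textstyle\int|\ph|^4+\Gamma_2(\Pi_0wf\Pi_0)\\
&+2\re\Gamma_2(\Pi_1wf\Pi_0)+2\re\Gamma_2(F)+\Gamma_2(M)-\mathcal R,\\
F={}&\Pi_2(wf-\hh_2s)\Pi_0,\\
M={}&\Pi_0wfs\Pi_0-T^*\hh_2T=\Pi_0s(1-\Pi_2)wf\Pi_0+T^*F,\\
\mathcal R={}&\textstyle\sum\lambda_j\,a^\dagger(t_j^{\alpha'\beta'})a_\alpha^\dagger a_\beta^\dagger a_{\alpha'}a_{\beta'}a(t_j^{\alpha\beta}).
\end{align*}

\emph{The correlation terms.} I estimate $\mathcal E$ on vectors with $\Np\le\varepsilon N$. On such vectors $a_\alpha a_\beta$ is bounded by $\sqrt\varepsilon N$ unless $\alpha=\beta=0$. Constants called $C$ do not depend on $\Lambda$. Neither $C$ nor $C_\Lambda$ depends on $\varepsilon$.

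Since $s$ is rotation invariant, (\ref{scat}) gives
\[
(wf-\hh_2s)e_{\alpha\beta}=U_1e_{\alpha\beta}+2\nabla s\cdot(\nabla_x-\nabla_y)e_{\alpha\beta}-s\,\hh_2e_{\alpha\beta}.
\]
By symmetry, $(\nabla_x-\nabla_y)e_{\alpha\beta}$ vanishes at $x=y$. Hence $Fe_{\alpha\beta}$, like $T^{\alpha\beta}$, has $L^2$ norm $O(1/N)$. Regard $T^{\alpha\beta}$ as the kernel of a one-body operator. Young's inequality and $\|s_1\|_1+\|\nabla s_1\|_1\lesssim1/N$ show that $\hh^{1/2}T^{\alpha\beta}$ has operator norm $O(1/N)$. For $\alpha=\beta=0$ these three constants are independent of $\Lambda$. Because $P_<$ has finite rank, also
\begin{equation}\label{Tpt}
|T^{\alpha\beta}-se_{\alpha\beta}|(x,y)\le C_\Lambda\mathsf m(x)\mathsf m(y)/N .
\end{equation}
Thus the finite matrix $M$ is $O(C_\Lambda/N^2)$, and $\pm\Gamma_2(M)\le C_\Lambda$. The Cauchy-Schwarz inequality gives
\begin{gather*}
\pm\bigl(2\re\Gamma_2(F)-\mathcal R\bigr)\le(C+C_\Lambda\sqrt\varepsilon)(\Nh+1),\\
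\textstyle\sum_j\tau_j^\dagger\tau_j\le\bigl(N\|T^{00}\|_2+C_\Lambda\sqrt\varepsilon\bigr)^2(\Nh+1).
\end{gather*}
The functions $Ns\,e_{00}$ converge in $L^2$ as $N\to\infty$, so $N\|T^{00}\|_2\le\frac18$ for large $\Lambda$. For small $\varepsilon$, the relation $a_j=c_j-\tau_j$ then yields
\begin{equation}\label{Nhigh}
\Nh\le4\,\mathcal C/\Lambda+1 .
\end{equation}

\emph{The remaining terms.} In the two terms containing $wf\Pi_0$, one may replace $wf$ by $(g/N)\delta$ at a cost $C_\Lambda$, because $w$ has range $O(1/N)$ and the low modes are smooth. The term with two high fields is at least $-C\Nh$. The terms with one high field add up to
\[
2g\re\int\psi_>^\dagger B,\qquad B=N^{-1}\psi_<^\dagger\psi_<\psi_<-|\ph|^2\psi_< .
\]
Insert $\psi_<=\ph a_0+q_<$. The part of $B$ without $q_<$ is $|\ph|^2\ph(a_0^\dagger a_0/N-1)a_0$. The part linear in $q_<$ has coefficients bounded by $C|\ph|^2$. Each further $q_<$ gains a factor $C_\Lambda\sqrt\varepsilon$. Therefore $\int B^\dagger B\le(C+C_\Lambda\varepsilon)\Np+C_\Lambda$.

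The purely low terms equal, up to $C_\Lambda$,
\[
\Gamma_1(\hh P_<)+\frac g{2N}\int\bigl(\psi_<^\dagger\psi_<-N|\ph|^2\bigr)^2 .
\]
With $\hat u=\sum_{\alpha\ne0}e_\alpha z(e_\alpha)$, the bracket is
\[
\sqrt N(\bar\ph\hat u+\ph\hat u^\dagger)+q_<^\dagger q_<+|\ph|^2(a_0^\dagger a_0-N).
\]
The commutators of the $z(e_\alpha)$ and their adjoints are bounded. So the low terms equal $\mathcal Q(\hat u)$, symmetrically ordered, up to $C_\Lambda(\sqrt\varepsilon\Np+1)$. This is a real quadratic form in the Hermitian operators $\re z(e_\alpha)$ and $\im z(e_\alpha)$. By (A) it is at least $c_0(\Np-\Nh)-C_\Lambda(\varepsilon\Np+1)$.

Altogether $\mathcal E\ge\frac12c_0\Np-C\Nh-C_\Lambda$ once $\varepsilon$ is small, depending on $\Lambda$. Fix $\Lambda$ so large that (\ref{Nhigh}) absorbs $C\Nh$, and then fix $\varepsilon$. This proves
\begin{equation}\label{local}
K-C_0\ge\tfrac12c_0\Np-O(1)\quad\text{on vectors with }\Np\le\varepsilon N .
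\end{equation}
The same estimates with $\varepsilon=1$ give $\pm\mathcal E\lesssim\Np+1$ on all vectors.

\emph{Removal of the restriction.} Take smooth functions $\theta_1,\theta_2$ of $\Np/N$ with $\theta_1^2+\theta_2^2=1$, supported below $\varepsilon$ and above $\varepsilon/2$ respectively. The operator $H$ is nonnegative and changes $\Np$ by at most two. Hence $\pm(H-\sum\theta_iH\theta_i)$ is bounded by $O(N^{-2})$ times the average of $e^{it\Np}He^{-it\Np}$ over $t\in[0,2\pi]$. This average is $\lesssim H+N$, because $\ph$ has finite energy and $\|w*|\ph|^2\|_\infty\lesssim1/N$. Now (\ref{nrs}) and (\ref{local}) give $K\ge1$ and $\Np\lesssim K$ for large $C_0$. Consequently $\mathcal C+\mathcal D\lesssim K$.

Inequality (\ref{d0}) follows, since
\[
\|(d-d_0)(x,y)\Phi\|\lesssim\sqrt N\,\mathsf m(x)\mathsf m(y)\|\Np^{1/2}\Phi\| .
\]
For (\ref{loc}), write $\psi=\psi_<-\sum e_j\tau_j+\sum e_jc_j$. By (\ref{Tpt}), the first two fields have operator norm $O(\sqrt N)$ at every point. For the third, Sobolev's inequality bounds the squared $L^6$ norm by a multiple of $\bra\mathcal C\ket$.

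\emph{Upper bound.} Take
\[
\Phi=\exp\Bigl(-\tfrac12\iint T^{00}\psi^\dagger\psi^\dagger a_0^2\Bigr)\ph^{\otimes N}.
\]
Its component with $\Np=2n$ has norm at most $(N\|T^{00}\|_2)^n\le8^{-n}$, so all moments of $\Np$ are bounded. Moreover $c_j\Phi=0$, that is, $\psi_>(x)\Phi=-a^\dagger(T^{00}(x,\cdot))a_0^2\Phi$. Use this twice in $d(x,y)\Phi$. On the support of $w$, the terms of order $N$ combine into $(se_{00}-T^{00})a_0^2\Phi$. By (\ref{Tpt}), $\|d(x,y)\Phi\|\lesssim\sqrt N\,\mathsf m(x)\mathsf m(y)$ there. Hence $\bra\mathcal D\ket\lesssim1$, and $k_0\lesssim1$.
\end{proof}

\subsection*{Pointwise bounds}

Call a normalized $N$-particle vector \emph{low-lying} if it lies in the spectral subspace $K\le E$, for a fixed $E$. Constants may depend on $E$. Let $W(x)=\int w(x-y)\psi^\dagger(y)\psi(y)\,dy$. The next lemma is a semigroup form of the Hoffmann-Ostenhof inequality \cite{HO}.

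\begin{lemma}\label{point}
For low-lying $\Phi$ and $k\le4$, $\|\psi(x_1)\cdots\psi(x_k)\Phi\|\lesssim N^{k/2}$ uniformly in the positions. Furthermore, for functions $u(x)$ and $b(x,y)$,
\begin{align}
\Bigl\|\int\bar u\,W\psi\,\Phi\Bigr\|&\lesssim\sqrt N\|u\|_1+\|u\|_2,\label{W1}\\
\Bigl\|\iint b(x,y)W(x)\psi(y)\psi(x)\Phi\Bigr\|&\lesssim N\|b\|_1+\sqrt N\|b\|_{L^2_xL^1_y}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function of $x_1,\dots,x_k$ with values in the bosonic $(N-k)$-particle space. Then $K$ is the sum of $\sum_{i\le k}(h_i-\mu)$ and an operator-valued potential. This potential is nonnegative, by Lemma \ref{energy} and $w\ge0$. The operator $h$ is a magnetic Laplacian plus a nonnegative potential, so the kernel of $e^{-th}$ is dominated by the free heat kernel \cite{Simon}. The Trotter formula therefore gives, as functions on $\mathbb R^{3k}$,
\begin{equation}\label{dom}
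\|\psi(x_1)\cdots\psi(x_k)e^{-tK}\Phi\|\le e^{k\mu t}\,e^{t\Delta}\|\psi(x_1)\cdots\psi(x_k)\Phi\| .
\end{equation}
Apply this to $e^K\Phi$ at $t=1$, and use that $e^\Delta$ maps $L^2$ to $L^\infty$. This proves the first claim.

The vectors in (\ref{W1}) and (\ref{W2}) have the form $\int\psi^\dagger(y)S(y)\,dy$. The commutation relations give
\begin{equation}\label{create}
\Bigl\|\int\psi^\dagger S\Bigr\|^2\le\int\|S(y)\|^2+\iint\|\psi(y')S(y)\|\,\|\psi(y)S(y')\| .
\end{equation}
Insert the pointwise bounds for $k=2,3$ in the first case and $k=3,4$ in the second, and use $\|w\|_1\lesssim1/N$.
\end{proof}

\subsection*{Linearization}

The exact equation of motion of the field is
\begin{equation}\label{eom}
[a(u),K]=a(\hh u)+R(u),\qquad R(u)=\int\bar u\,(W-g|\ph|^2)\psi .
\end{equation}
Each of the two terms in $R(u)$ is of order $\sqrt N$, but their difference is of order one.

\begin{lemma}\label{resid}
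If $\Phi$ has $N$ or $N-1$ particles, then
\[
|\bra\Xi,R(u)\Phi\ket|\lesssim\|\Phi\|_K\Bigl(\|u\|_2\|\Xi\|+\min\bigl\{\|u\|_\infty\|\Xi\|,\ N^{-1/2}\|u\|_3\|\Xi\|_K\bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
With $\ph_u=\ph\,[(wf)*(\bar u\ph)]$,
\begin{equation}\label{split}
\int\bar uW\psi=a^\dagger(\ph_u)a_0^2+\iint\bar u(x)w(x-y)\psi^\dagger(y)d_0(x,y).
\end{equation}
Here $\|\ph_u\|\lesssim\|u\|_2/N$ and $\bra\ph,\ph_u\ket=gN^{-1}\bra u,|\ph|^2\ph\ket+O(\|u\|_2/N^2)$. So the first term and $g\,a(|\ph|^2u)$ both equal $g\bra u,|\ph|^2\ph\ket a_0$ on $\Phi$, up to $O(\|u\|_2\|(\Np+1)^{1/2}\Phi\|)$.

By (\ref{d0}), the second term contributes at most a constant times $\|\Phi\|_K(\int\vartheta\|\psi\Xi\|^2)^{1/2}$, where $\vartheta=w*|u|^2$. Bound this integral either by $N\|\vartheta\|_\infty\|\Xi\|^2$ or by (\ref{loc}).
\end{proof}

In particular, for a fixed Schwartz function $u$,
\begin{equation}\label{dom2}
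\|Ka_0\Phi\|\lesssim\sqrt N\|K\Phi\|,\qquad \|R(u)\Phi\|\lesssim\|\Phi\|_K .
\end{equation}
The next lemma identifies the term of order one.

\begin{lemma}\label{lin}
Let $u\perp\ph$ be a Schwartz function. For all $N$-particle vectors,
\[
|\bra\Xi,[z(u),K]\Phi\ket|\lesssim\|\Xi\|_K\|\Phi\|_K .
\]
If $\Xi$ and $\Phi$ are low-lying, then
\[
\bra\Xi,[z(u),K]\Phi\ket=\bra\Xi,\bigl(z(Au)+z^\dagger(gQ\ph^2\bar u)\bigr)\Phi\ket+O(N^{-1/14}).
\]
\end{lemma}

\begin{proof}
Put $\Xi'=a_0\Xi/\sqrt N$. By (\ref{eom}),
\[
\bra\Xi,[z(u),K]\Phi\ket=\bra\Xi',(a(\hh u)+R(u))\Phi\ket-N^{-1/2}\bra R(\ph)\Xi,a(u)\Phi\ket .
\]
With (\ref{dom2}) this proves the first claim. For low-lying vectors the last term is $O(N^{-1/2})$, and (\ref{dom2}) gives $\|K\Xi'\|\lesssim1$ and $\|Ka_0\Xi'\|\lesssim\sqrt N$.

In $\int\bar uW\psi$, split the creation operator as $\psi^\dagger=q^\dagger+\bar\ph a_0^\dagger$. Treat the $q^\dagger$ part as in (\ref{split}). Its $d_0$ term is now $O(N^{-1/2})$, because $\int\vartheta\|q\Xi'\|^2\le\|\vartheta\|_\infty\|\Np^{1/2}\Xi'\|^2\lesssim1/N$. Also $\ph_u=gN^{-1}\ph^2\bar u+O(N^{-2})$ in $L^2$. Between $\Xi'$ and $\Phi$, this part therefore equals
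\begin{equation}\label{part1}
gN^{-1}a^\dagger(Q\ph^2\bar u)a_0^2+O(N^{-1/2}).
\end{equation}

For the other part, write $\{b\}=\iint b(x,y)\psi(y)\psi(x)$, and let $G$ be the function $\bar u\bar\ph$ evaluated at $(x+y)/2$. By Lemma \ref{point}, this part equals $a_0^\dagger\{wG\}$ up to $O(N^{-1/2})$. For any $b$,
\[
\{b\}K-K\{b\}=\{(\bar h_x+\bar h_y-2\mu+w)b\}+\iint b\,(W(x)+W(y))\psi(y)\psi(x),
\]
where $\bar h$ is the complex conjugate of $h$. Choose $b=s_\ell(x-y)G$. In center-of-mass and relative coordinates, (\ref{scat}) gives
\[
(\bar h_x+\bar h_y-2\mu+w)b=(w-U_\ell)G+O\bigl(|s_\ell|\,\mathsf m(x)\bigr).
\]
No derivative falls on both factors, and the relative angular momentum annihilates $s_\ell$. Since $\|s_\ell\|_1\lesssim\ell^2/N$, Lemma \ref{point}, applied to $\Phi$ and $K\Phi$, gives
\[
\|K^{-1}(\{wG\}-\{U_\ell G\})\Phi\|\lesssim\ell^2 .
\]

Now insert $\psi=\ph a_0+q$ in $\{U_\ell G\}\Phi$. There are three kinds of terms.
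\begin{itemize}
\item The term without $q$ is $gN^{-1}\bra u,|\ph|^2\ph\ket a_0^2\Phi+O(\ell^2)$. The first-order Taylor term vanishes because $U_\ell$ is even.
\item The terms with one $q$ give $2gN^{-1}a(Q|\ph|^2u)a_0\Phi+O(\ell N^{-1/2})$.
\item The term with two $q$'s, after multiplication by $(\Np+1)^{-1/2}$, has norm $\lesssim\|U_\ell G\|_2\|\Np^{1/2}\Phi\|\lesssim N^{-1}\ell^{-3/2}$.
\end{itemize}
For $\ell=N^{-2/7}$ all errors are $O(N^{-4/7})$. Pairing them with $a_0\Xi'$ gives $O(N^{-1/14})$.

Between our vectors, $a_0^\dagger a_0/N$ may be replaced by $1$ in each main term at a cost $O(N^{-1/2})$. Add (\ref{part1}) and subtract $g\,a(|\ph|^2u)$. The result is
\[
\bra\Xi',R(u)\Phi\ket=\bra\Xi,\bigl(z(gQ|\ph|^2u)+z^\dagger(gQ\ph^2\bar u)\bigr)\Phi\ket+O(N^{-1/14}).\qedhere
\]
\end{proof}

\section{DENSITY AND VELOCITY PROFILES}

Let $\Psi$ be any normalized $N$-particle ground state, and put
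\[
\chi(x)=\psi(x)\Psi=\ph(x)a_0\Psi+Y(x),\qquad Y(x)=q(x)\Psi .
\]
The density and the current in the laboratory frame are $\rho=\|\chi\|^2$ and $\mathbf j=2\im\bra\chi,\nabla\chi\ket$. The velocity is $\mathbf j/\rho$.

The Bogoliubov modes are the solutions $u_k,v_k\perp\ph$, with $\omega_k>0$, of
\begin{equation}\label{bdg}
Au_k-gQ\ph^2\bar v_k=\omega_ku_k,\qquad Av_k-gQ\ph^2\bar u_k=-\omega_kv_k,
\end{equation}
normalized by $\bra u_k,u_l\ket-\bra v_l,v_k\ket=\delta_{kl}$. This is the eigenvalue problem for $\sigma_3\mathcal A$ on pairs $(u,\bar v)$, where $\mathcal A$ has the quadratic form $\frac12[\mathcal Q(u-v)+\mathcal Q(i(u+v))]$. By (A), $\mathcal A$ is positive with compact inverse, and $\sigma_3\mathcal A$ is self-adjoint in the scalar product defined by $\mathcal A$. Hence the vectors $(u_k,\bar v_k)$ and $(v_k,\bar u_k)$ form an orthogonal basis for that scalar product. They are Schwartz functions by elliptic regularity.

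Let $G_0$ be the normalized Gaussian ground state of $h$.

\begin{theorem}
Assume (A), and let $N\to\infty$.
\begin{enumerate}
\item[(i)] Locally uniformly in $x$ and $y$,
\[
\bra Y(y),Y(x)\ket\longrightarrow\sum_kv_k(x)\overline{v_k(y)} .
\]
\item[(ii)] Let $\ph(x_0)=0$, $p=\nabla\ph(x_0)$ and $\rho_c=\sum_k|v_k(x_0)|^2$. Locally uniformly in $X\in\mathbb R^3$,
\begin{align*}
\rho\bigl(x_0+X/\sqrt N\bigr)&\longrightarrow\rho_c+|p\cdot X|^2,\\
N^{-1/2}\,\mathbf j\bigl(x_0+X/\sqrt N\bigr)&\longrightarrow2\im\bigl(\overline{p\cdot X}\;p\bigr).
\end{align*}
\item[(iii)] The core density is finite and satisfies $\rho_c\ge\int|p\cdot x|^2|G_0(x)|^2dx$. In particular, it is positive whenever $p\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Averaged limit.} Put $b_k=z(u_k)+z^\dagger(v_k)$. Lemma \ref{lin}, its adjoint and (\ref{bdg}) show that $[b_k,K]-\omega_kb_k$ tends to zero between low-lying vectors. Now
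\[
(K-k_0+\omega_k)b_k\Psi=-\bigl([b_k,K]-\omega_kb_k\bigr)\Psi ,
\]
and $K\ge k_0$ for $N$ particles. So the part of $b_k\Psi$ with $K\le E$ tends to zero. By the first claim of Lemma \ref{lin}, the remaining part is $O(E^{-1/2})$, with a constant independent of $E$. Thus $b_k\Psi\to0$. Since $[b_k,b_l^\dagger]=\delta_{kl}+O((\Np+1)/N)$, the vectors $b_k^\dagger\Psi$ are asymptotically orthonormal. They are also asymptotically orthogonal to $\Psi$.

For a Schwartz function $\eta\perp\ph$, completeness of the modes gives
\[
z(\eta)\Psi=\sum_k\bigl(\bra\eta,u_k\ket b_k-\bra\eta,v_k\ket b_k^\dagger\bigr)\Psi .
\]
The series converges uniformly in $N$, because $\|(z(u)+z^\dagger(v))\Psi\|\lesssim\|u\|+\|v\|$. By (\ref{eom}) and (\ref{dom2}), $\|Ka(\eta)\Psi\|\lesssim1$, and therefore $\|z(\eta)\Psi\|^2=\|a(\eta)\Psi\|^2+O(1/N)$. Set $\Psi'=a_0\Psi/\sqrt N$, so that $\|\Psi'\|\to1$. We have shown that
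\begin{equation}\label{weak}
\|a(\eta)\Psi\|^2\to\sum_k|\bra\eta,v_k\ket|^2,\qquad\bra\Psi',a(\eta)\Psi\ket\to0 .
\end{equation}

\emph{Pointwise limit.} Let $\eta_{t,x}=Qe^{-t\hh}\delta_x$. The heat kernel bound gives $\|\eta_{t,x}\|_r\lesssim t^{-\frac32(1-1/r)}$ for $t\le1$, uniformly in $x$. Differentiate $e^{-t(K-k_0)}a(\eta_{t,x})\Psi$ in $t$ and use (\ref{eom}). For $0<\sigma\le1$ this gives
\begin{equation}\label{duh}
Y(x)=e^{-\sigma(K-k_0)}a(\eta_{\sigma,x})\Psi-\int_0^\sigma e^{-t(K-k_0)}R(\eta_{t,x})\Psi\,dt .
\end{equation}
The integrand can be bounded in two ways. Lemma \ref{point} gives $\sqrt N+t^{-3/4}$. Lemma \ref{resid}, together with $\|K^{1/2}e^{-t(K-k_0)}\|\lesssim t^{-1/2}$, gives $t^{-3/4}+N^{-1/2}t^{-3/2}$. Use the first bound for $t<N^{-2/3}$ and the second for larger $t$. The integral is then $O(\sigma^{1/4}+N^{-1/6})$. Hence $\|Y(x)\|\lesssim1$, and
\begin{equation}\label{equi}
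\|Y(x)-Y(y)\|\lesssim\|\eta_{\sigma,x}-\eta_{\sigma,y}\|_2+\sigma^{1/4}+N^{-1/6}.
\end{equation}
For fixed $\sigma$, the map $x\mapsto\eta_{\sigma,x}$ is continuous in $L^2$. So the functions $Y$ are equicontinuous in the limit $N\to\infty$.

By the Arzel\`a-Ascoli argument and (\ref{weak}), $\bra\Psi',Y(x)\ket\to0$ locally uniformly. Likewise $\bra Y(y),Y(x)\ket$ converges locally uniformly to a continuous kernel with quadratic form $\sum_k|\bra\eta,v_k\ket|^2$. Continuity of this kernel makes the mollifications of $(v_k(x))_k$ a Cauchy family in $\ell^2$ at every $x$. The kernel therefore equals the series at every point, which proves (i).

At $x=x_0+X/\sqrt N$, (\ref{equi}) gives
\begin{equation}\label{core}
\chi(x)=(p\cdot X)\Psi'+Y(x_0)+o(1).
\end{equation}
The two vectors on the right are asymptotically orthogonal. This proves the density limit in (ii).

\emph{The current.} First, $\|\psi(x)\psi(y)\Psi\|=o(N)$ whenever $x,y\to x_0$. To see this, note that
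\[
\|\psi(x)\psi(y)\Psi\|\le N|\ph(x)\ph(y)|+\varrho(x,y),\qquad\|\varrho\|_2\lesssim\sqrt N ,
\]
because $\bra\Np\ket\lesssim1$. By (\ref{dom}), the upper limit of $N^{-1}\|\psi(x)\psi(y)\Psi\|$ is at most a constant times $(e^{t\Delta}|\ph|)(x_0)^2$, for every $t\le1$. This tends to zero with $t$.

Now differentiate (\ref{duh}) in $x$, with $\sigma=N^{-1/3}$ and $x\to x_0$. We have $\nabla_x\eta_{t,x}=k_t-\ph\,\nabla\bar\ph(x)$, and interior parabolic estimates give $|k_t(y)|\lesssim t^{-2}e^{-|x-y|^2/Ct}$. The first term of (\ref{duh}) contributes $O(\sigma^{-5/4})=O(N^{5/12})$. Also $\|R(\ph)\Psi\|\lesssim1$.

For $t\le\sigma$, the part of $k_t$ with $|x-y|>N^{-1/7}$ is smaller than every power of $N$. For the rest, repeat the proof of (\ref{W1}), using the bound $o(N)$ in the first term of (\ref{create}). This gives
\[
\|R(k_t)\Psi\|\lesssim\sqrt N\,t^{-1/2}+o(1)\,N\bigl\|w*|k_t|\bigr\|_2 ,
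\]
where $o(1)$ is uniform in $t$. Since $\|w\|_1\lesssim N^{-1}$ and $\|w\|_2\lesssim N^{1/2}$,
\[
N\bigl\|w*|k_t|\bigr\|_2\lesssim\min\{t^{-5/4},N^{3/2}t^{-1/2}\},
\]
and the time integral of this minimum is $O(\sqrt N)$. It follows that $\|\nabla Y(x)\|=o(\sqrt N)$. Thus $N^{-1/2}\nabla\chi(x)=p\,\Psi'+o(1)$, and (\ref{core}) gives the current.

\emph{Lower bound.} I use the separation of the center of mass \cite{Kohn}, whose mode was singled out in \cite{DM}. Write $G_0\propto e^{-x\cdot Zx/2}$, and let $D=(2\re Z)^{-1/2}(\nabla+Zx)$. Its components satisfy $D_lG_0=0$ and $[D_l,D_{l'}^\dagger]=\delta_{ll'}$. Every ground state contains the factor $G_0(N^{-1/2}\sum x_i)$. Hence $B_l=\Gamma_1(D_l)$ annihilates $\Psi$, and $B_la(\eta)\Psi=-a(D_l^\dagger\eta)\Psi$ for every Schwartz function $\eta$.

In particular $\|B_l\Psi'\|\lesssim1$, so the three vectors $B_l^\dagger\Psi'/\sqrt N$ are asymptotically orthonormal. Their scalar products with $a(\eta)\Psi$ tend to $-\bra\eta,D_l\ph\ket$. For $\eta\perp\ph$, Bessel's inequality and (\ref{weak}) give
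\[
\sum_k|\bra\eta,v_k\ket|^2\ge\sum_l|\bra\eta,QD_l\ph\ket|^2 .
\]
Take for $\eta$ the projection by $Q$ of an approximate delta function at $x_0$. Since $\ph(x_0)=0$, the limit is $\rho_c\ge\bar p\cdot(2\re Z)^{-1}p$. The matrix $(2\re Z)^{-1}$ is the covariance of $|G_0|^2$, so this is (iii).
\end{proof}

Consider now an axisymmetric trap, $\nu_1=\nu_2=1$ and $\nu_3=\lambda$. The unit of length is then $a_\perp=(\hbar/m\omega_\perp)^{1/2}$. A unique minimizer is an eigenfunction of $L_z$, and it can be taken to be a nonnegative function times its angular factor. For a singly quantized vortex,
\[
\ph=(x_1+ix_2)\,\kappa(r,x_3),\qquad r^2=x_1^2+x_2^2 .
\]
The function $\kappa$ solves a Schr\"odinger equation on $\mathbb R^4\times\mathbb R$, so the strong maximum principle gives $\kappa>0$, including on the axis. At a point of the axis, $p=\kappa\,(1,i,0)$, and (iii) reads $\rho_c\ge\kappa^2$. In physical units, for $r=O(a_\perp/\sqrt N)$, the theorem therefore gives to leading order
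\begin{equation}\label{profile}
\rho\simeq\rho_c\Bigl(1+\frac{r^2}{r_c^2}\Bigr),\qquad
v_\theta\simeq\frac\hbar m\,\frac r{r^2+r_c^2},\qquad
r_c=\sqrt{\frac{\rho_c}{N\kappa^2}}\ge\frac{a_\perp}{\sqrt N}.
\end{equation}
This velocity has the Kaufmann-Scully form known from classical vortices. Its vorticity is $(2\hbar/m)\,r_c^2/(r^2+r_c^2)^2$. The circulation around a circle of radius $r$ is the fraction $r^2/(r^2+r_c^2)$ of one quantum.

It remains to show that (A) does hold for a vortex. Let $\phi_n=(\pi n!)^{-1/2}(x_1+ix_2)^ne^{-r^2/2}$ be the basis of the lowest Landau level. Schwinte \cite{Schwinte} proved that there is $\beta_0\in[\frac5{32},\frac12)$ with the following property. For $\beta_0<\beta<\frac12$, the function $\phi_1$ is, up to a phase, the only normalized minimizer of
\[
\mathcal G(v)=\beta\bra v,L_zv\ket+2\pi\int_{\mathbb R^2}|v|^4
\]
in the lowest Landau level.

\begin{proposition}
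Fix $\lambda>0$ and $\beta\in(\beta_0,\frac12)$, and let $\Omega=1-\beta\sa\sqrt{\lambda/2\pi}$. For all sufficiently small $\sa>0$, (A) holds and $\ph$ is a singly quantized vortex on the axis. Hence (\ref{profile}) holds for these parameters without further assumptions.
\end{proposition}

\begin{proof}
Let $c=\sqrt{\lambda/2\pi}$ and $h'=h|_{\Omega=1}-2-\lambda\ge0$. The kernel of $h'$ is the lowest Landau level times the axial Gaussian. After subtracting $2+\lambda$ and dividing by $2\sa c$, the GP energy becomes
\[
\frac{\bra u,h'u\ket}{2\sa c}+\beta\bra u,L_zu\ket+\frac{2\pi}c\int|u|^4 ,
\]
which equals $\mathcal G$ on that kernel. We have $L_z\ge|L_z|-h'/2$, and $h'+|L_z|+1$ is comparable to $-\Delta+x^2$. So a bound on the first two terms, for normalized $u$ and $\sa\to0$, gives compactness in $L^2\cap L^4$, with limits in $\ker h'$. The sum of these two terms is lower semicontinuous in this limit. Minimizers therefore converge, up to phases, to $\phi_1$ times the axial Gaussian, and $(\mu-2-\lambda)/(2\sa c)\to1+\beta$.

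The Hessian of $\mathcal G$ at $\phi_1$ in the direction $\sum_{n\ne1}y_n\phi_n$ is
\begin{multline*}
(1-\beta)|y_0|^2+(\tfrac12+\beta)|y_2|^2+\sqrt2\re y_0y_2\\
+\sum_{n\ge3}\bigl[\beta(n-1)-1+(n+1)2^{1-n}\bigr]|y_n|^2 .
\end{multline*}
It is positive definite for $\frac5{32}<\beta<\frac12$, as found in \cite{GGT}.

Suppose that (A) fails along a sequence $\sa\to0$. One possibility is a normalized $u\perp\ph$ with $\mathcal Q(u)=0$. The other is a second minimizer $\ph'=\sqrt{1-t^2}\,\ph+tu$, with $u\perp\ph$ normalized and $0<t\to0$. In that case, equality of the energies reads
\[
\bra u,\hh u\ket+\frac g2\int\Bigl(\frac{|\ph'|^2-|\ph|^2}t\Bigr)^2=0 .
\]
In either case, divide by $2\sa c$. The compactness just described gives a normalized limit of $u$ in $\ker h'$, orthogonal to $\phi_1$, on which the Hessian is nonpositive. This is a contradiction. Finally, the unique minimizer is an eigenfunction of $L_z$, and its eigenvalue is one because it is close to $\phi_1$.
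\end{proof}

The theorem confirms the two qualitative features of Tang's trial state \cite{Tang}: the axis is not empty, and the vorticity is distributed. It also fixes their size. At fixed $\sa$, the axial density is a fraction of order $1/N$ of the bulk density, and $r_c$ is smaller than the healing length by a factor of order $\sqrt N$. A filling of order one, as obtained in \cite{Tang} by equating the smearing width with the healing length, therefore cannot persist in this limit. My estimates are not uniform in $\sa$, and I have verified (A) only in the range of the proposition. I therefore make no numerical claim about the experiment \cite{Madison}.

In conclusion, the density and the velocity in a vortex core have been derived from the many-body Hamiltonian in the GP limit. Both are determined by the slope of the condensate and by one further number, the Bogoliubov depletion density on the vortex line. The zero-point motion of the center of mass keeps this number from vanishing.

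\end{document}
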